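\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title[Interval exchanges and the ELF property]{Interval exchange transformations and the ELF property: disjointness and its exceptions}
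\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irreducible permutation other than a rotation, we show that the interval exchange transformations outside a set of positive Hausdorff codimension are ergodic and disjoint from all ELF systems. For the symmetric permutation of an odd number $m\geq5$ of intervals the codimension equals $1/2$. Both statements come from criteria which apply to individual transformations. We also show that weak mixing does not imply this disjointness: for every such permutation there is a dense set of minimal, weakly mixing interval exchange transformations which have the ELF property themselves.
\end{abstract}

\maketitle

\section{Introduction}
An ergodic automorphism has the ELF property if each weak limit of its powers is the Markov operator of an ergodic self-joining. Fr\k{a}czek and Lema\'nczyk \cite{FL1} singled out this property as a common feature of systems of probabilistic origin. It holds for mixing automorphisms and for the ergodic systems given by Gaussian processes \cite{LPT,FL1}, Poisson suspensions and symmetric stable processes \cite{DFLP}, and infinitely divisible processes \cite{Roy}. Ergodic systems with discrete spectrum have it too. Hence an ergodic automorphism which is disjoint from all ELF automorphisms must be weakly mixing.

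The disjointness of classical deterministic systems from the ELF class was studied in \cite{FL1,FL2,DFLP}. For interval exchange transformations (IETs) it was obtained in \cite{DFLP} for almost all lengths and some special permutations, including the symmetric permutation of three elements. Brzykcy and Fr\k{a}czek then treated the symmetric permutations $\tau_m^{sym}(i)=m+1-i$ of odd order. Their result involves Veech's permutation $\eta_\pi$ of $\{0,\ldots,m\}$, recalled in Subsection~\ref{subW}.

\begin{proposition}[\cite{BF}]\label{propBF}
Let $m\geq5$ be odd and let $\pi$ belong to the Rauzy class of $\tau_m^{sym}$. Assume that $\eta_\pi$ has two cycles, one containing $0$ and the other containing $m$. Then almost every IET with permutation $\pi$ is disjoint from all ELF automorphisms.
\end{proposition}

Several related results appeared later. Chaika \cite{Ch} proved that a given ergodic automorphism is disjoint from almost every IET, with an exceptional set depending on the automorphism. Lema\'nczyk, Parreau and Roy \cite{LPR} gave joining and spectral conditions for disjointness from infinitely divisible systems. Berk \cite{Be} showed that all exchanges of three intervals are disjoint from lightly mixing systems. Finally, the set of non-weakly mixing IETs is now known to have positive Hausdorff codimension for all irreducible non-rotation permutations \cite{AL}, and codimension $1/2$ for $\tau_m^{sym}$ with $m\geq5$ odd \cite{AS,CM}. This suggests asking whether every weakly mixing IET is disjoint from all ELF automorphisms. In this paper we show that the same dimension estimates hold for disjointness from the ELF class, and that the answer is nevertheless negative for every non-rotation permutation. More precisely, we prove the following.
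\begin{itemize}
\item[(1)] An ergodic IET is disjoint from all ELF automorphisms whenever its spectral measures vanish on sets of Hausdorff dimension zero. This covers every IET with a polynomial rate of weak mixing (see Theorem~\ref{thmspec}).
\item[(2)] If $0$ and $m$ lie in different cycles of $\eta_\pi$, then every IET with permutation $\pi$ which satisfies the conditions of Keane and Boshernitzan is disjoint from all ELF automorphisms (see Theorem~\ref{thmW}).
\item[(3)] For every irreducible non-rotation permutation of $m$ elements, the IETs outside a set of dimension less than $m-1$ are ergodic and disjoint from all ELF automorphisms. For the permutations in (2), which include those of Proposition~\ref{propBF}, the dimension is at most $m-3/2$. Equality holds for $\tau_m^{sym}$ with $m\geq5$ odd (see Theorem~\ref{thmdim}).
\item[(4)] For every irreducible non-rotation permutation there is a dense set of rationally independent lengths for which the IET is weakly mixing and has the ELF property (see Theorem~\ref{thmexample}).
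\end{itemize}
Rotations have discrete spectrum, so the range of permutations in (3) and (4) cannot be enlarged. The ergodic self-joinings of the IETs in (4) even form a closed set. In contrast, for almost every exchange of three intervals they are dense among all self-joinings \cite{CE}.

The idea behind (1) and (2) is that every ergodic IET is partially rigid along a sequence with bounded ratios. A nontrivial joining with an ELF system produces a function which is rigid along this whole sequence. The spectral measure of such a function has dimension zero, and under the assumptions of (2) the function must be constant. Statement (3) follows by combining these criteria with the estimates of Avila, Forni and Safaee \cite{AFS} and of Al-Saqban et al.\ \cite{AS}.

The IETs in (4) are limits of periodic ones, in the spirit of the cyclic approximations of Katok and Stepin \cite{KS}. In Section~\ref{seccrit} we express the ELF property of such a limit as a concentration property of correlations. In Section~\ref{secperiods} we obtain this concentration by prescribing each period modulo the preceding one. The periods are chosen so that the cyclic groups imitate tori of large dimension, on which the relevant functions depend very little on each single coordinate. In Section~\ref{secinflation} we show that IETs can follow all such prescriptions.

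\section{Preliminaries}
\subsection{Joinings}
We refer to \cite{Gl} for the theory of joinings. Automorphisms act on standard probability spaces, and functions are real unless stated otherwise. We write $Tf=f\circ T$, and $\|\cdot\|$ is the $L^2$ norm. The symbol $\A_LF$ denotes the average of the first $L$ iterates of a function $F$ under the automorphism of the space on which $F$ is defined.

Let $T$ and $S$ act on $(X,\mu)$ and $(Y,\nu)$. A \emph{joining} is a $T\times S$-invariant measure $\rho$ on $X\times Y$ with marginals $\mu$ and $\nu$. Its \emph{Markov operator} $\Phi:L^2(\nu)\to L^2(\mu)$ is given by $\Phi g=\E_\rho(g(y)\,|\,x)$, and $T\Phi=\Phi S$. The automorphisms are \emph{disjoint} if $\mu\otimes\nu$ is their only joining. Otherwise $\Phi g\neq0$ for some joining and some $g$ of zero mean.

The set $J(T)$ of self-joinings of $T$ is compact and metrizable in the weakest topology for which all maps $\rho\mapsto\int f\otimes g\,d\rho$, $f,g\in L^2(\mu)$, are continuous. This is the weak operator topology on Markov operators. The distribution of $(x,T^nx)$ is denoted by $\mu_{T^n}$; its Markov operator is $T^n$. Let $J^e(T)$ be the set of ergodic self-joinings.

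\begin{definition}
An ergodic automorphism $T$ has the \emph{ELF property} if the closure of $\{\mu_{T^n}:n\in\Z\}$ is contained in $J^e(T)$.
\end{definition}

The next statement is a form of the argument of \cite{FL1,DFLP}, which rests on the relative weak mixing of limit joinings of an ELF system. We include a proof.

\begin{proposition}\label{proprigid}
Suppose that $\mu_{T^{q_k}}\to\varrho$ and $\varrho\geq a\mu_{Id}$ with $a>0$. Let $\Phi$ be the Markov operator of a joining of $T$ with an ELF automorphism $S$. Then $\|T^{q_k}\Phi g-\Phi g\|\to0$ for every $g\in L^2(\nu)$.
\end{proposition}

\begin{proof}
We may assume that $g$ is bounded and that $S^{q_k}\to\Psi$ weakly. The weak closure of the powers of $S$ is closed under products and adjoints. Hence both $\Psi$ and $\Psi^*\Psi$ come from ergodic joinings. Consider the threefold self-joining $(y,y',y'')$ in which $(y,y')$ and $(y,y'')$ are given by $\Psi$, and $y',y''$ are conditionally independent given $y$. The pair $(y',y'')$ is given by $\Psi^*\Psi$, so all three pairs are ergodic.

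Put $u=(g(y')-\Psi g(y))(g(y'')-\Psi g(y))$. This function has zero mean and is a sum of functions of two coordinates. Therefore $\A_Lu\to0$ in $L^2$. Let
\[G_i=\Psi(g\cdot S^ig)-\Psi g\cdot S^i\Psi g.\]
By conditional independence, $\|G_i\|^2$ is the scalar product of $u$ with its $i$-th iterate. It follows that
\begin{equation}\label{eqrwm}
\frac1L\sum_{i=0}^{L-1}\|G_i\|^2\to0.
\end{equation}

Let $\rho$ be the joining given by $\Phi$. Set $f=\Phi g$, $f_\infty=\Phi\Psi g$ and $v_k=S^{q_k}g-\Psi g$. Then $T^{q_k}f\to f_\infty$ and $v_k\cdot S^iv_k\to G_i$ weakly. Take a function $\varphi$ on $X$ with $|\varphi|\leq1$. Expanding the square, we get
\[\limsup_{k\to\infty}\|\A_L(\varphi\cdot\Phi v_k)\|^2\leq\limsup_{k\to\infty}\|\A_L(\varphi\otimes v_k)\|_{L^2(\rho)}^2\leq\frac1{L^2}\sum_{0\leq i,j<L}\|G_{|i-j|}\|.\]
On the other hand, with $F(x,x')=\varphi(x)(f(x')-f_\infty(x))$ we have
\[\|\A_L(\varphi\cdot\Phi v_k)\|^2=\int|\A_LF|^2d\mu_{T^{q_k}}\to\int|\A_LF|^2d\varrho\geq a\Big|\int\varphi\,(f-f_\infty)\,d\mu\Big|^2.\]
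Letting $L\to\infty$ and using (\ref{eqrwm}) gives $f_\infty=f$. Since $\|T^{q_k}f\|=\|f\|$, the weak convergence $T^{q_k}f\to f$ is strong.
\end{proof}

\subsection{Spectral measures}
Let $\T=\R/\Z$. For a real number or a point of $\T$ we write $\|\theta\|_\T$ for the distance to $\Z$, and $\{\theta\}\in[0,1)$ for the fractional part. The spectral measure of $f$ is denoted by $\sigma_f$, and $\sigma_T$ is the maximal spectral type of $T$ on functions of zero mean. The following lemma is proved by the Erd\H{o}s--Kahane counting argument (see \cite{PSS}).

\begin{lemma}\label{lemEK}
Let $q_k\geq2^k$ be integers with $q_{k+1}\leq Cq_k$. If $\|T^{q_k}f-f\|\to0$, then $\sigma_f$ is carried by a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
For $\theta\in[0,1)$ let $a_k$ be an integer nearest to $q_k\theta$. Then
\[\Big|a_{k+1}-\frac{q_{k+1}}{q_k}a_k\Big|\leq s_k(\theta):=\|q_{k+1}\theta\|_\T+C\|q_k\theta\|_\T\leq\frac{C+1}2.\]
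Given $a_k$, there are at most $C+2$ possibilities for $a_{k+1}$, and only one if $s_k(\theta)<1/2$. Let $F_{n,\vep}$ be the set of $\theta$ such that $s_k(\theta)\geq1/2$ for at most $\vep n$ indices $k<n$. Counting the sequences $a_1,\ldots,a_n$, we cover $F_{n,\vep}$ by $O(2^{\kappa(\vep)n})$ intervals of length $2^{-n}$, where $\kappa(\vep)\to0$ as $\vep\to0$. Thus the set $\bigcap_{\vep>0}\limsup_nF_{n,\vep}$ has dimension zero. By assumption $s_k\to0$ in $\sigma_f$-measure, so $\sigma_f(\T\setminus F_{n,\vep})\to0$ for each $\vep$. Hence this set carries $\sigma_f$.
\end{proof}

\section{Interval exchange transformations}
\subsection{Basic notions}
A permutation $\pi$ of $\{1,\ldots,m\}$ is \emph{irreducible} if it preserves no set $\{1,\ldots,k\}$ with $k<m$. It is a \emph{rotation} if $\pi(i+1)\equiv\pi(i)+1\pmod m$ for all $i<m$. For a vector $\lambda$ with positive entries put $\beta_j=\lambda_1+\ldots+\lambda_j$, $|\lambda|=\beta_m$ and $\Delta_j=[\beta_{j-1},\beta_j)$. The IET $T=T_{\lambda,\pi}$ translates each $\Delta_j$ to position $\pi(j)$. Unless stated otherwise, $\lambda$ lies in the simplex $\Lambda_m$ of positive vectors with $|\lambda|=1$, and $\mu$ is the Lebesgue measure on $[0,1)$. Let $0=\beta'_0<\ldots<\beta'_m=1$ be the endpoints of the intervals $T\Delta_j$.

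The IET satisfies Keane's condition (IDOC) if the orbits of $\beta_1,\ldots,\beta_{m-1}$ are infinite and pairwise disjoint. For irreducible $\pi$ this holds if the lengths are rationally independent, and it implies minimality \cite{Ke}.

Let $\cP_n=\bigvee_{i=0}^{n-1}T^{-i}\{\Delta_1,\ldots,\Delta_m\}$. Two points lie in the same atom of $\cP_n$ when their itineraries agree at the times $0,\ldots,n-1$. The atoms are intervals, and their left endpoints are the points $T^{-i}\beta_j$ with $0\leq i<n$, $0\leq j<m$. If $T$ is ergodic then the mesh of $\cP_n$ tends to zero, since otherwise there would be an interval of periodic points. Let $\vep_n(T)$ be the least length of an atom of $\cP_n$. \emph{Boshernitzan's condition} is
\begin{equation}\label{eqB}
\limsup_{n\to\infty}n\,\vep_n(T)>0.
\end{equation}
A minimal IET satisfying (\ref{eqB}) is uniquely ergodic \cite{Ve87}.

\subsection{Permutations of type W}\label{subW}
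For irreducible $\pi$, Veech \cite{Ve82} defined the permutation $\eta_\pi$ of $\{0,\ldots,m\}$ by $\eta_\pi(0)=\pi^{-1}(1)-1$, $\eta_\pi(\pi^{-1}(m))=m$, and $\eta_\pi(i)=\pi^{-1}(\pi(i)+1)-1$ for the remaining $i$. We say that $\pi$ is of \emph{type W} if $0$ and $m$ lie in different cycles of $\eta_\pi$. This is the case for $\tau_m^{sym}$ with $m$ odd.

Let $L^\pi$ be the antisymmetric matrix whose entry $L^\pi_{ij}$, $i<j$, is $1$ if $\pi(i)>\pi(j)$ and $0$ otherwise. Half of its rank is the \emph{genus} of $\pi$. By \cite[Propositions 5.2 and 5.11]{Ve84}, $\pi$ is of type W if and only if $(1,\ldots,1)$ is not in the image of $L^\pi$. The next fact is well known.

\begin{lemma}\label{lemgenus}
An irreducible permutation of genus one is a rotation or is of type W.
\end{lemma}

\begin{proof}
If $L^\pi$ has rank two and its image contains $(1,\ldots,1)$, then $L^\pi_{ij}=u_i-u_j$ for some $u\in\R^m$. As $u_i-u_j\in\{0,1\}$ for $i<j$, there is $k$ such that the inversions of $\pi$ are exactly the pairs $i\leq k<j$. Hence $\pi$ is a rotation.
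\end{proof}

\begin{lemma}\label{lemchi}
Let $\pi$ be of type W and let $T=T_{\lambda,\pi}$ satisfy the IDOC. There is an additive function $b$ on half-open subintervals of $[0,1)$, with values in $\{-1,0,1\}$, such that $b([0,1))=1$ and $b(TI)=b(I)$ whenever $I$ is contained in some $\Delta_j$.
\end{lemma}

\begin{proof}
Let $S$ be the cycle of $\eta_\pi$ containing $0$. Define $\chi(\beta_i)=\one_S(i)$ for $0\leq i\leq m$ and $\chi(\beta'_{\pi(i)})=\one_S(i)$ for $1\leq i\leq m$. Since $S$ is $\eta_\pi$-invariant, the two definitions of $\chi(1)$ agree, and $\chi(\beta'_{\pi(i)-1})=\chi(\beta_{i-1})$ for $1\leq i\leq m$. By the IDOC, the half-orbits $\{T^{-n}\beta_i\}_{n\geq0}$ and $\{T^n\beta'_i\}_{n\geq0}$, $0<i<m$, are pairwise disjoint and avoid $0$. Extend $\chi$ as a constant along each of them, and by zero to the rest of $[0,1]$. Then $\chi$ is preserved on the closure of each $\Delta_j$ by the translation taking $\Delta_j$ to $T\Delta_j$. Moreover $\chi(0)=1$ and $\chi(1)=0$. Put $b([x,y))=\chi(x)-\chi(y)$.
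\end{proof}

\subsection{Partial rigidity at every scale}
The partial rigidity of IETs goes back to Katok \cite{Ka}. We need a version with control of the times. Put $K=12m+4$, and let $E_{q,N}$ be the set of $x$ such that $x$ and $T^qx$ lie in the same atom of $\cP_N$.

\begin{lemma}\label{lempartial}
For every IET of $m$ intervals and every $N\geq1$ there is an integer $q$ such that $3N\leq q\leq KN$ and $\mu(E_{q,N})\geq1/(mK^2)$.
\end{lemma}

\begin{proof}
Fix a point $z$. For $0\leq r\leq3m$, the point $T^{4Nr}z$ lies in the same atom of $\cP_{3N}$ as some $T^{-i_r}\beta_{j_r}$ with $0\leq i_r<3N$ and $0\leq j_r<m$. There are $r<r'$ with $j_r=j_{r'}$ and $\lfloor i_r/N\rfloor=\lfloor i_{r'}/N\rfloor$. The two corresponding segments of the itinerary of $\beta_{j_r}$ overlap in at least $2N$ places. Hence some word of length $2N$ occurs twice among the first $(K-1)N$ symbols of the itinerary of $z$, at the distance
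\[q(z)=4N(r'-r)+i_{r'}-i_r\in[3N,KN].\]

Let $Q=\{q(T^{-lN}\beta_j):0\leq l<K,\ 0\leq j<m\}$. Any $x$ lies in the same atom of $\cP_{KN}$ as some $T^{-i}\beta_j$ with $0\leq i<KN$. For $l=\lfloor i/N\rfloor$, the points $T^{i-lN}x$ and $T^{-lN}\beta_j$ then lie in the same atom of $\cP_{(K-1)N}$. So at least $N$ of the points $T^px$, $0\leq p<KN$, belong to $\bigcup_{q\in Q}E_{q,N}$. Integrating over $x$ gives $\sum_{q\in Q}\mu(E_{q,N})\geq1/K$. Since $\#Q\leq mK$, the lemma follows.
\end{proof}

\section{Disjointness from ELF systems}
\subsection{A spectral criterion}
Let $T$ be an ergodic IET and let $q_k$ be given by Lemma~\ref{lempartial} for $N=2^k$. Thus
\begin{equation}\label{eqqk}
3\cdot2^k\leq q_k\leq K2^k.
\end{equation}

\begin{proposition}\label{propkey}
Suppose that $T$ is not disjoint from an ELF automorphism $S$. Then there is a function $f\neq0$ of zero mean such that $\|T^{q_k}f-f\|\to0$ and $\sigma_f\ll\sigma_S$.
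\end{proposition}

\begin{proof}
Choose a joining, with Markov operator $\Phi$, and a function $g$ of zero mean such that $f=\Phi g\neq0$. Then $\sigma_f\leq\sigma_g$. Let $\varrho$ be a limit point of $(\mu_{T^{q_k}})$. Since the mesh of $\cP_N$ tends to zero, $\varrho$ gives mass at least $a=1/(mK^2)$ to each closed neighbourhood of the diagonal, hence to the diagonal itself. The restriction of $\varrho$ to the diagonal is invariant and its marginal is at most $\mu$. By ergodicity, $\varrho\geq a\mu_{Id}$. Now apply Proposition~\ref{proprigid} to each convergent subsequence.
\end{proof}

\begin{theorem}\label{thmspec}
Let $T$ be an ergodic IET and $S$ an ELF automorphism. If $\sigma_T$ or $\sigma_S$ vanishes on all sets of Hausdorff dimension zero, then $T$ and $S$ are disjoint. In particular, $T$ is disjoint from all ELF automorphisms if there is a dense set of functions $f$ of zero mean such that
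\[\frac1N\sum_{n=0}^{N-1}|\langle T^nf,f\rangle|^2=O(N^{-\alpha})\quad\text{for some }\alpha=\alpha(f)>0.\]
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{propkey}, (\ref{eqqk}) and Lemma~\ref{lemEK}. Under the displayed estimate, integrating the Fej\'er kernel against $\sigma_f\otimes\sigma_f$ gives $\sigma_f(I)=O(|I|^{\alpha/2})$ for arcs $I$. Hence $\sigma_f$ vanishes on sets of dimension zero for a dense set of $f$, and so does $\sigma_T$.
\end{proof}

\subsection{A Diophantine criterion}
For permutations of type W, Boshernitzan and Nogueira \cite{BN} derived weak mixing from (\ref{eqB}), and Robertson \cite{Ro} derived mild mixing from linear recurrence. The following inequality is a quantitative relative of their arguments.

\begin{lemma}\label{lemineq}
Let $\pi$ be of type W and let $T=T_{\lambda,\pi}$ satisfy the IDOC. If $f$ is $\cP_L$-measurable, $q\geq1$ and $2q+L\leq n$, then
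\[\|Tf-f\|\leq\Big(2+\frac3{q\,\vep_n(T)}\Big)\|T^qf-f\|.\]
\end{lemma}

\begin{proof}
Put $\gamma=\|T^qf-f\|$ and
\[V_r=\frac rq\,T^rf+\Big(1-\frac rq\Big)T^{r+q}f,\qquad0\leq r\leq q.\]
Then $V_q=V_0$. We regard $V=(V_0,\ldots,V_{q-1})$ as a $\cP_{n-1}$-measurable map into $\R^q$, with the norm $|v|^2=q^{-1}\sum v_r^2$. Let $U$ be the isometry $(Uv)_r=v_{r+1\bmod q}$. Since $TV_r-V_{r+1}=q^{-1}T^{r+1}(T^qf-f)$, we have $\int|V\circ T-UV|\,d\mu\leq\gamma/q$. Therefore
\begin{equation}\label{eqedges}
\sum_{I\in\cP_n}|V(TI)-UV(I)|\leq\frac\gamma{q\,\vep_n(T)}.
\end{equation}

Consider the directed graph whose vertices are the atoms of $\cP_{n-1}$. Each $I\in\cP_n$ is an edge from the atom containing $I$ to the atom containing $TI$. The graph is connected, because $T$ is minimal. Let $b$ be given by Lemma~\ref{lemchi}. At a vertex $W$, the sum of $b$ over the outgoing edges and the sum over the incoming edges are both equal to $b(W)$. The sum over all edges is $1$.

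Take one forward and one backward copy of each edge $I$. If $b(I)\neq0$, take a third copy, directed according to the sign of $b(I)$. The resulting graph has an Euler circuit. Thus every vertex $W$ lies on a closed walk which uses each edge at most three times and makes exactly one more forward step than backward steps. Summing along this walk and using (\ref{eqedges}), we get
\[|UV(W)-V(W)|\leq\frac{3\gamma}{q\,\vep_n(T)}\quad\text{for every }W.\]
Hence $\|V_{r+1}-V_r\|\leq3\gamma/(q\,\vep_n(T))$ for some $r<q$. It remains to note that $\|V_r-T^rf\|\leq\gamma$ for all $0\leq r\leq q$.
\end{proof}

\begin{theorem}\label{thmW}
Let $\pi$ be of type W. If $T=T_{\lambda,\pi}$ satisfies the IDOC and (\ref{eqB}), then $T$ is ergodic and disjoint from all ELF automorphisms.
\end{theorem}

\begin{proof}
Ergodicity follows from \cite{Ve87}. Suppose that $f$ is as in Proposition~\ref{propkey}. Fix $c>0$ and let $n\to\infty$ along a sequence with $n\vep_n(T)\geq c$. For each $n$ take the largest $k$ with $K2^k\leq n/3$. By (\ref{eqqk}), $n/(2K)\leq q_k\leq n/3$. Given $\delta>0$, choose $L$ and a $\cP_L$-measurable function within $\delta$ of $f$. For large $n$, Lemma~\ref{lemineq} applied to this function yields
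\[\|Tf-f\|\leq2\delta+(2+6K/c)\big(\|T^{q_k}f-f\|+2\delta\big).\]
Letting $n\to\infty$ and then $\delta\to0$, we obtain $Tf=f$. Hence $f=0$, a contradiction.
\end{proof}

\subsection{The exceptional set}
We collect the published estimates that we need. Here $\dim$ is the Hausdorff dimension in the $(m-1)$-dimensional simplex $\Lambda_m$.

\begin{proposition}\label{propknown}
Let $\pi$ be an irreducible permutation of $m$ elements.
\begin{itemize}
\item[(i)] \cite{AL} If $\pi$ is not a rotation, then $T_{\lambda,\pi}$ is weakly mixing for all $\lambda$ outside a set of dimension less than $m-1$.
\item[(ii)] \cite[Theorem 1.1]{AFS} If $\pi$ has genus at least two (that is, $\pi$ is not of rotation class), then there is $\gamma>0$ such that the following holds for all $\lambda$ outside a set of dimension less than $m-1$. For each Lipschitz function $f$ we have $\sigma_f([\theta-r,\theta+r])=O(r^\gamma)$, uniformly for $\theta$ in compact subsets of $\T\setminus\{0\}$.
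\item[(iii)] \cite[Section 9, proof of Corollary 1.8]{AS} If $\pi$ is of type W and $m\geq4$, then $T_{\lambda,\pi}$ satisfies the IDOC and (\ref{eqB}) for all $\lambda$ outside a set of dimension at most $m-3/2$.
\item[(iv)] \cite{CM} If $\pi=\tau_m^{sym}$ and $m\geq5$, then the set of $\lambda$ for which $T_{\lambda,\pi}$ is not weakly mixing has dimension at least $m-3/2$.
\end{itemize}
\end{proposition}

\begin{notation}
Let $\mathcal E(\pi)$ be the set of $\lambda\in\Lambda_m$ such that $T_{\lambda,\pi}$ is not ergodic or is not disjoint from some ELF automorphism.
\end{notation}

\begin{theorem}\label{thmdim}
If $\pi$ is irreducible and is not a rotation, then $\dim\mathcal E(\pi)<m-1$. If $\pi$ is of type W, then $\dim\mathcal E(\pi)\leq m-3/2$. If $m\geq5$ is odd, then $\dim\mathcal E(\tau_m^{sym})=m-3/2$.
\end{theorem}

\begin{proof}
For type W and $m\geq4$, apply Theorem~\ref{thmW} and (iii). The only permutation of type W with $m\leq3$ is $\tau_3^{sym}$. Splitting its middle interval gives the permutation $(4,2,3,1)$, also of type W, whose exceptional set is bi-Lipschitz equivalent, locally, to $\mathcal E(\tau_3^{sym})$ times an interval. This gives the bound for $m=3$.

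By Lemma~\ref{lemgenus}, every other non-rotation permutation has genus at least two. For $\lambda$ outside the exceptional sets in (i) and (ii), the IET is ergodic and $\sigma_f$ vanishes on sets of dimension zero for all Lipschitz $f$ of zero mean. So Theorem~\ref{thmspec} applies. Finally, $\mathcal E(\pi)$ contains all non-weakly mixing parameters, and the last statement follows from (iv).
\end{proof}

\section{A criterion for the ELF property}\label{seccrit}
We now turn to the construction of weakly mixing IETs with the ELF property. Write $\Z_h=\Z/h\Z$. Means and variances over finite or compact groups refer to the Haar measure.

\begin{definition}\label{defconc}
Let $X_n=\Z_{H_n}$, $n\geq0$, and let $p_n:X_{n+1}\to X_n$ be arbitrary maps. We call this system \emph{concentrated} if for all $n\geq1$ and $f,g:X_{n-1}\to[-1,1]$ the correlation
\[c(t)=\E_{y\in X_n}f(p_{n-1}(y))\,g(p_{n-1}(y+t)),\qquad t\in X_n,\]
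satisfies
\begin{gather}
\Var_{t\in X_n}c(t)\leq4^{-n},\label{eqC1}\\
\Var_{y\in X_{n+1}}c\big(p_n(y+u)-p_n(y)\big)\leq4^{-n}\quad\text{for every }u\in X_{n+1}.\label{eqC2}
\end{gather}
\end{definition}

\begin{proposition}\label{propcrit}
Let $(X_n,p_n)$ be concentrated, with $\sum H_n/H_{n+1}<\infty$. Let $T$ be an automorphism of $(X,\mu)$ and let $\zeta_n:X\to X_n$ be measurable maps. Assume that the sequences
\[e_n=H_n\,\mu\{\zeta_n\circ T\neq\zeta_n+1\},\qquad d_n=\mu\{\zeta_n\neq p_n\circ\zeta_{n+1}\}\]
are summable, and that $\E(\varphi\,|\,\zeta_n)\to\varphi$ in $L^2$ for every $\varphi\in L^2(\mu)$. Then $T$ is weakly mixing and $J^e(T)$ is closed. In particular, $T$ has the ELF property.
\end{proposition}

\begin{proof}
Fix $k$ and $f,g:X_k\to[-1,1]$. For $n>k$ put $f_n=f\circ p_k\circ\ldots\circ p_{n-1}$. The functions $f_n\circ\zeta_n$ converge almost everywhere to a function $f_\infty$, which differs from $f\circ\zeta_k$ on a set of measure at most $\sum_{n\geq k}d_n$. Define $g_n$ and $g_\infty$ in the same way, and put
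\[F_n=(f_n\circ\zeta_n)\otimes(g_n\circ\zeta_n),\qquad F=f_\infty\otimes g_\infty.\]
For every $\rho\in J(T)$ we have $F_n\to F$ in $L^1(\rho)$, uniformly in $\rho$. As $k,f,g$ vary, the functions $F$ span a dense subspace of $L^2(\rho)$.

Write $B_n=\A_{H_n}$ and $R_n(x,x')=\zeta_n(x')-\zeta_n(x)$, and regard $\zeta_n$ as a function of $x$. Outside a set of $\rho$-measure at most $2e_n$, during $H_n$ steps $\zeta_n$ runs once through $X_n$ while $R_n$ stays constant. Hence, for $\Theta:X_n\times X_n\to[-1,1]$ and $\overline\Theta(t)=\E_y\Theta(y,t)$,
\begin{equation}\label{eqavg}
\big\|B_n\big(\Theta(\zeta_n,R_n)\big)-\overline\Theta(R_n)\big\|_{L^1(\rho)}\leq4e_n.
\end{equation}
We use $\approx$ to indicate that the $L^1(\rho)$ distance is at most an absolute constant times
\[2^{-n}+d_n+e_n+e_{n+1}+H_n/H_{n+1}.\]
Let $c_n(t)=\E_yf_n(y)g_n(y+t)$ and $\Theta(y,u)=c_n(p_n(y+u)-p_n(y))$. By (\ref{eqavg}) and the definition of $d_n$,
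\[B_nF_n\approx c_n(R_n)\approx\Theta(\zeta_{n+1},R_{n+1}).\]
Apply (\ref{eqavg}) at level $n+1$ to $\frac12|\Theta-\overline\Theta|$ and integrate. In view of (\ref{eqC2}) this gives
\[\Theta(\zeta_{n+1},R_{n+1})\approx W:=\overline\Theta(R_{n+1}).\]
Moreover $B_{n+1}W\approx W$, again by (\ref{eqavg}). Since $B_{n+1}$ is a contraction,
\[B_nF_n\approx W\approx B_{n+1}W\approx B_{n+1}B_nF_n\approx B_{n+1}F_n\approx B_{n+1}F_{n+1}.\]

The errors are summable and do not depend on $\rho$. Therefore $B_nF$ converges to the conditional expectation $F^\rho$ of $F$ on the invariant sets, uniformly in $\rho\in J(T)$. This holds in $L^1(\rho)$ and, by boundedness, in $L^2(\rho)$. Each map $\rho\mapsto\Var_\rho(B_nF)$ is continuous, so $\rho\mapsto\Var_\rho(F^\rho)$ is continuous as well. The set $J^e(T)$ is the common zero set of these maps. Hence it is closed.

Now take $\rho=\mu\otimes\mu$. The distribution of $\zeta_n$, and hence that of $R_n$, is within $O(e_n)$ of the uniform one in total variation. By (\ref{eqC1}), the variance of $c_n(R_n)$ tends to zero. Since $c_n(R_n)\to F^\rho$, every $F^\rho$ is constant. So $T$ is weakly mixing. The joinings $\mu_{T^n}$ are then ergodic, and their closure lies in $J^e(T)$.
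\end{proof}

\section{Choice of the periods}\label{secperiods}
Given integers $h_0<h_1<\ldots$, let $r_j:\Z_{h_{j+1}}\to\Z_{h_j}$ be the map which reduces the representative in $\{0,\ldots,h_{j+1}-1\}$ modulo $h_j$. In general it is not a homomorphism. The numbers $h_j$ will be chosen one after another. An \emph{instruction} at step $j$ consists of a nonzero residue class modulo $h_j$ and a lower bound; it may depend on $h_0,\ldots,h_j$. It is \emph{obeyed} if $h_{j+1}$ lies in this class and exceeds this bound. The aim of this section is to give instructions which force the existence of a concentrated subsystem.

\subsection{Functions with small influences}
We equip $\T^M$ with the maximum distance. Let $z$ be uniform on $\T^M$, and let $z^{(i)}$ be obtained by resampling its $i$-th coordinate independently. The \emph{influences} of a map $P$ on $\T^M$ are the probabilities that $P(z)\neq P(z^{(i)})$. The next lemma is inspired by the Fourier approach to noise sensitivity in \cite{BKS,SS}.

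\begin{lemma}\label{lemconc}
Let $F,F':\T^M\to[-1,1]$ have all influences at most $\eta$, and let $C(u)=\int F(z)F'(z+u)\,dz$. If $U$ is a random element of $\T^M$ with independent coordinates, then $\Var C(U)\leq\sqrt{2\eta}$.
\end{lemma}

\begin{proof}
We have $C=\sum_{k\in\Z^M}a_k\chi_k$, where $\chi_k$ are the characters and $a_k=\overline{\widehat F(k)}\widehat{F'}(k)$. Note that $\sum_{k_i\neq0}|\widehat F(k)|^2=\frac12\E|F(z)-F(z^{(i)})|^2\leq2\eta$, and likewise for $F'$. Hence
\begin{equation}\label{eqak}
\sum_k|a_k|\leq1,\qquad\sum_{k:\,k_i\neq0}|a_k|\leq2\eta\quad\text{for every }i.
\end{equation}
Fix $k$. Put $Z_i=\exp(2\pi\sqrt{-1}\,k_iU_i)$ and $w_i=1-|\E Z_i|^2$. Let $W$ be a random subset of $\{1,\ldots,M\}$ which contains each $i$ independently with probability $w_i$. If $l\in\Z^M$ has support $I$, then by independence
\[\Cov(\chi_k(U),\chi_l(U))=\prod_{i\notin I}\E Z_i\cdot\Cov\Big(\prod_{i\in I}Z_i,\chi_l(U)\Big).\]
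Consequently
\[|\Cov(\chi_k(U),\chi_l(U))|^2\leq\prod_{i\notin I}(1-w_i)\Big(1-\prod_{i\in I}(1-w_i)\Big)=\mathbb P(\emptyset\neq W\subset I).\]
By (\ref{eqak}), $\sum_l|a_l|\,\mathbb P(\emptyset\neq W\subset\supp l)\leq2\eta$. The Cauchy--Schwarz inequality gives $\sum_l|a_l||\Cov(\chi_k(U),\chi_l(U))|\leq\sqrt{2\eta}$. Multiply by $|a_k|$ and sum over $k$.
\end{proof}

For $0<a<1/2$ and $z=(z_0,\ldots,z_\ell)\in\T^{\ell+1}$ define points of $\T$ by
\begin{equation}\label{eqphi}
\phi_0=z_0,\qquad\phi_i=\phi_{i-1}+a\{z_i-\phi_{i-1}\}\quad(1\leq i\leq\ell).
\end{equation}

\begin{lemma}\label{lemgadget}
If $(1-a^2)^\ell\leq a$, then $\E\|\phi_\ell(z^{(k)})-\phi_\ell(z)\|_\T\leq2a$ for all $0\leq k\leq\ell$.
\end{lemma}

\begin{proof}
Let $\delta_i=\{\phi_i(z^{(k)})-\phi_i(z)\}$. For $i>k$, the variable $y=\{z_i-\phi_{i-1}(z)\}$ is uniform and independent of $\delta_{i-1}$, and
\[\delta_i=\delta_{i-1}+a(\one_{\{y<\delta_{i-1}\}}-\delta_{i-1}).\]
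The right side lies in $[0,1)$, so no reduction modulo one occurs. It follows that
\[\E\,\delta_i(1-\delta_i)=(1-a^2)\,\E\,\delta_{i-1}(1-\delta_{i-1}).\]
If $k\geq1$, then $\delta_k(1-\delta_k)\leq\|\delta_k\|_\T\leq a$. If $k=0$, we use $(1-a^2)^\ell\leq a$. In both cases $\E\,\delta_\ell(1-\delta_\ell)\leq a$. Finally, $\|\delta\|_\T\leq2\delta(1-\delta)$ on $[0,1)$.
\end{proof}

\subsection{Chains of subgroups}
Let $G\subset G'$ be closed subgroups of a torus $\T^M$. We call $G'$ an \emph{elementary extension} of $G$ along $v\in\R^M$ if the class of $v$ in $\T^M$ belongs to $G$ and
\[G\times[0,1)\ni(g,t)\mapsto g+tv\in G'\]
is a bijection. The \emph{retraction} $g+tv\mapsto g$ sends Haar measure to Haar measure and is continuous outside the null set $G$. A \emph{chain} is a sequence $G_0\subset\ldots\subset G_d$ of elementary extensions with $G_0$ finite. The composition $P:G_d\to G_0$ of its retractions preserves Haar measure and is locally constant outside a null set. We will use two examples.

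\begin{remark}\label{remlattice}
Let $\Gamma\supset\Z^M$ be a lattice in $\R^M$ with a basis $b_1,\ldots,b_M$. The groups $(\Gamma+\R b_1+\ldots+\R b_i)/\Z^M$ form a chain from $\Gamma/\Z^M$ to $\T^M$. The composition of the retractions is $D(\sum t_ib_i)=\sum\lfloor t_i\rfloor b_i$.

If $\Gamma$ is $\delta$-dense, then it contains $M$ independent vectors of length $O_M(\delta)$, and hence it has a basis of such vectors (see \cite[Chapter V]{Ca}). For this basis $D$ moves every point by $O_M(\delta)$. If $\delta$ is small, the class of $b_1$ is nonzero.
\end{remark}

\begin{remark}\label{remphi}
In $\T^{\ell+1}$ put $K_i=\{z:z_0=\ldots=z_i\}$. Then $K_{i-1}$ is an elementary extension of $K_i$ along $(-a,\ldots,-a,1-a,0,\ldots,0)$, where $-a$ is repeated $i$ times. The retraction replaces both $z_i$ and the common value $\phi$ of $z_0,\ldots,z_{i-1}$ by $\phi+a\{z_i-\phi\}$. So the composition of these retractions, from $K_0=\T^{\ell+1}$ to the diagonal $K_\ell\cong\T$, is the map $\phi_\ell$ from (\ref{eqphi}).
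\end{remark}

\begin{lemma}\label{lemapprox}
Suppose that $h_0,\ldots,h_j$ have been chosen. Let $G_0\subset\ldots\subset G_d$ be a chain, with $G_0$ identified with $\Z_{h_j}$, whose first vector has nonzero class. For every $\delta>0$ one can give instructions at the next $d$ steps so that, if they are obeyed, there is an injective homomorphism $\iota:\Z_{h_{j+d}}\to G_d$ with the following properties. Here $p=r_j\circ\ldots\circ r_{j+d-1}$.
\begin{itemize}
\item[(i)] The image of $\iota$ is $\delta$-dense in $G_d$.
\item[(ii)] The proportion of $y$ with $P(\iota(y))\neq p(y)$ is at most $\delta$.
\item[(iii)] For every $u\in\Z_{h_{j+d}}$, the distributions of $(p(y),p(y+u))$ and of $(P(z),P(z+\iota(u)))$ differ by at most $\delta$ in the $\ell^1$ norm. Here $y\in\Z_{h_{j+d}}$ and $z\in G_d$ are uniform.
\end{itemize}
\end{lemma}

\begin{proof}
As $\delta\to0$, the uniform measures on $\delta$-dense finite subgroups of a compact group converge weakly to its Haar measure, because every limit is translation invariant. In particular, for continuous $\varphi,\psi$, the averages of $\varphi(z)\psi(z+u)$ over these subgroups converge to the integral uniformly in $u$. The indicators of the fibres of $P$ are Riemann integrable, so the same is true for them. Thus (iii) follows from (i) and (ii) with a smaller $\delta$.

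We prove (i) and (ii) by induction on $d$. For $d=0$ take the identity. Let $d\geq1$, let $v$ be the last vector of the chain, and write $G=G_{d-1}$ and $h=h_{j+d-1}$. Let $P':G\to G_0$, $p'$ and $\iota':\Z_h\to G$ correspond to the shorter chain and to a small number $\delta'$.

There are a nonzero $s\in\Z_h$ and a vector $w$ such that
\[\iota'(s)+v=w\text{ in }\T^M,\qquad|w|\leq3\delta',\qquad tw\in G\text{ for all }t\in\R.\]
For $d=1$ take $s=-v$ and $w=0$. For $d>1$ the group $G$ has positive dimension. So, for small $\delta'$, at least two points of the image of $\iota'$ lie within $3\delta'$ of $-v$, and one of them is nonzero. The last condition on $w$ holds because a small neighbourhood of zero in $G$ lies in the image of a small ball of its Lie algebra.

We give the instruction that $h'=h_{j+d}$ be large and congruent to $s$ modulo $h$. Then $\iota'(1)+(v-w)/h'$ is annihilated by $h'$. Let $\iota$ be the homomorphism sending $1$ to this element. With $r=r_{j+d-1}$ and $0\leq y<h'$,
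\[\iota(y)=\Big(\iota'(r(y))-\frac y{h'}w\Big)+\frac y{h'}v,\]
and the term in brackets belongs to $G$. Hence $\iota$ is injective, and its image is $(4\delta'+|v|h/h')$-dense in $G_d$. Moreover,
\[P(\iota(y))=P'\Big(\iota'(r(y))-\frac y{h'}w\Big).\]
This equals $p(y)=p'(r(y))$ unless $r(y)$ is exceptional in (ii) for $\iota'$, or $P'$ is not constant on the closed $3\delta'$-ball around $\iota'(r(y))$. The discontinuities of $P'$ form a closed null set. By the weak convergence noted above, the proportion of such elements of $\Z_h$ tends to zero with $\delta'$, uniformly over all possible $\iota'$. Each fibre of $r$ has at most $2h'/h$ elements. So (i) and (ii) hold if $\delta'$ is small and $h'$ is large.
\end{proof}

\subsection{The instructions}
\begin{proposition}\label{propinstr}
For any $h_0\geq2$ one can give instructions at all steps so that every sequence $(h_j)$ obeying them has the following property. There are $0=j_0<j_1<\ldots$ such that the groups $X_n=\Z_{h_{j_n}}$ and the maps $p_n=r_{j_n}\circ\ldots\circ r_{j_{n+1}-1}$ form a concentrated system.
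\end{proposition}

\begin{proof}
We construct inductively the indices $j_n$, injective homomorphisms $\iota_n:X_n\to\T^{M_n}$, and chains from $\iota_n(X_n)$ to $\T^{M_n}$ as in Remark~\ref{remlattice}. Let $D_n:\T^{M_n}\to X_n$ be the corresponding composition of retractions. We start with $M_0=1$, $\iota_0(y)=y/h_0$ and $b_1=1/h_0$.

Suppose that $j_n$, $\iota_n$ and $D_n$ are given. Choose $a$ and $\ell$ as in Lemma~\ref{lemgadget} and put $M_{n+1}=(\ell+1)M_n$. Divide the coordinates of $\T^{M_{n+1}}$ into $M_n$ blocks of size $\ell+1$. Let $Q_n:\T^{M_{n+1}}\to\T^{M_n}$ apply $\phi_\ell$ to each block, and set
\[P_{n+1}=D_n\circ Q_n.\]
Identify $\T^{M_n}$ with the product of the diagonals of the blocks. By Remark~\ref{remphi}, applied to one block after another, the chain extends to $\T^{M_{n+1}}$, and $P_{n+1}$ is the composition of its retractions. The map $Q_n$ preserves Haar measure. By Lemma~\ref{lemgadget} and Markov's inequality, each influence of $P_{n+1}$ is at most $2\sqrt a$ plus the measure of the set of points whose closed $\sqrt a$-ball meets two fibres of $D_n$. We take $a$ so small that
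\begin{equation}\label{eqinf}
\text{all influences of }P_{n+1}\text{ are at most }2^{-4(n+1)-5}.
\end{equation}
Now apply Lemma~\ref{lemapprox} to this chain with a number $\delta_{n+1}\leq4^{-n}/10$. Its further smallness, specified below, depends only on $P_{n+1}$. This gives the instructions up to an index $j_{n+1}$, and a homomorphism $\iota_{n+1}$. Finally define $D_{n+1}$ by Remark~\ref{remlattice}, using a short basis.

It remains to specify $\delta_n$ and to verify Definition~\ref{defconc}. Let $n\geq1$, let $f,g,c$ be as in that definition, and put
\[C(u)=\int_{\T^{M_n}}f(P_n(z))\,g(P_n(z+u))\,dz.\]
As $f$ and $g$ vary, these functions form an equicontinuous family determined by $P_n$. By Lemma~\ref{lemapprox}(iii), $|c(t)-C(\iota_n(t))|\leq\delta_n$ for all $t\in X_n$. Also $\iota_n\circ D_n$ moves points by $O_{M_n}(\delta_n)$. So we can choose $\delta_n$, depending only on $P_n$, such that
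\[|c(D_n(z')-D_n(z))-C(z'-z)|\leq2^{-n-2}\quad\text{for all }z,z'\in\T^{M_n}.\]
Let $Z,Z'$ be random elements of $\T^{M_n}$ such that $Z'-Z$ has independent coordinates. By (\ref{eqinf}) and Lemma~\ref{lemconc}, the standard deviation of $C(Z'-Z)$ is at most $2^{-n-1}$. Therefore
\begin{equation}\label{eqvar}
\Var c\big(D_n(Z')-D_n(Z)\big)\leq\tfrac9{16}\,4^{-n}.
\end{equation}

Taking $Z=0$ and $Z'$ uniform gives (\ref{eqC1}). Next fix $u\in X_{n+1}$ and take $Z=Q_n(z)$, $Z'=Q_n(z+\iota_{n+1}(u))$, with $z$ uniform on $\T^{M_{n+1}}$. Different coordinates of $Z'-Z$ depend on different blocks of $z$, so they are independent. By Lemma~\ref{lemapprox}(iii), the variances in (\ref{eqC2}) and (\ref{eqvar}) differ by at most $3\delta_{n+1}\leq\frac3{10}4^{-n}$. This proves (\ref{eqC2}).
\end{proof}

\section{Procedure of inflation}\label{secinflation}
In this section we realize the instructions by periodic IETs. Fix an irreducible permutation $\pi$ of $m$ elements which is not a rotation. Then $m\geq3$.

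Let $\tau$ be a permutation of $\{1,\ldots,h\}$ and let $w$ be a vector of $h$ positive integers. The \emph{inflation} $\tau[w]$ is the permutation of $\{1,\ldots,|w|\}$ which rearranges consecutive blocks of sizes $w_1,\ldots,w_h$ according to $\tau$. If $\tau=\pi[\lambda]$, then $\tau[w]=\pi[\lambda']$, where $\lambda'_i$ is the sum of the entries of $w$ over the $i$-th block of $\pi[\lambda]$. We call a positive integer vector $\lambda$ \emph{cyclic} if $\pi[\lambda]$ has a single cycle.

Suppose that $\tau$ has a single cycle. For $1\leq e<h$ define $t(e)\in\{1,\ldots,h-1\}$ by $\tau^{t(e)}(e+1)=e$. Let $u_e\in\{0,1\}^h$ be the indicator of $\{\tau^i(e+1):0\leq i<t(e)\}$. Then
\begin{equation}\label{eque}
u_e\circ\tau^{-1}-u_e=\one_{\{e\}}-\one_{\{e+1\}}.
\end{equation}
It follows that $u_1,\ldots,u_{h-1}$ and $\one=(1,\ldots,1)$ span $\R^h$. Note also that the numbers $t(e)$ generate $\Z_h$, since the time from any point to any other is a signed sum of them.

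\begin{lemma}\label{leminfl}
Let $\tau$ have a single cycle. Take $e\neq e'$, $k\geq0$, $N>3k+2$, and
\[w=N\one+(k+1)u_e-ku_{e'}.\]
Then $\tau'=\tau[w]$ has a single cycle, of length
\[h'=Nh+(k+1)t(e)-kt(e').\]
It has an orbit segment of at least $h'-2kh$ points along which the index of the block changes according to $\tau$. If $k=0$, then each of the numbers $t'(\cdot)$ associated with $\tau'$ is congruent modulo $h'$ to a nonzero integer of absolute value less than $2h$.
\end{lemma}

\begin{proof}
Let $I_1,\ldots,I_h$ be the consecutive blocks of sizes $w_j$. Let $I'_1,\ldots,I'_h$ be the consecutive blocks of sizes $w_{\tau^{-1}(j)}$. Thus $\tau'$ translates $I_j$ onto $I'_{\tau(j)}$, and all blocks have more than $2k+2$ points. By (\ref{eque}), the right end of $I'_j$ is that of $I_j$ shifted by $k+1$ if $j=e$, by $-k$ if $j=e'$, and by $0$ otherwise. Hence the last $k+1$ points of $I'_e$ are the first $k+1$ points of $I_{e+1}$; call them $L_1<\ldots<L_{k+1}$. The first $k$ points of $I'_{e'+1}$ are the last $k$ points of $I_{e'}$; call them $R_1<\ldots<R_k$. We refer to these $2k+1$ points as \emph{special}. Every other point of $I'_j$ lies in $I_j$.

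Give each point its rank from the left and its rank from the right in its block $I_j$. As long as an orbit does not land on a special point, the index of its block follows $\tau$ and the ranks change as follows. The left rank increases by $k+1$ on entering $I_{e+1}$, decreases by $k$ on entering $I_{e'+1}$, and is otherwise unchanged. The right rank changes only on entering $I_e$ or $I_{e'}$.

Let $i\leq k$. The orbit of $L_i$ keeps the left rank $i$ until, after fewer than $h$ steps, it arrives in $I'_{e'+1}$. There it is $R_i$. The orbit of $R_i$ keeps the right rank $k+1-i$ until, after fewer than $h$ steps, it arrives in $I'_e$. There it is $L_{i+1}$. So all special points lie on one cycle, and they are all visited within $2kh$ steps from $L_1$ to $L_{k+1}$. On a cycle without special points the left rank would grow by one every $h$ steps, which is impossible. Hence $\tau'$ has a single cycle. The required segment runs from $L_{k+1}$ to the predecessor of $L_1$.

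If $k=0$, this segment is the whole cycle. It visits the points of each block from left to right, at intervals of $h$ steps. The first point of each block is visited in the first $h$ steps and the last point in the last $h$ steps. This gives the last statement.
\end{proof}

\begin{lemma}\label{lemseed}
Every nonempty open set $\mathcal U\subset\Lambda_m$ contains a point $\lambda/|\lambda|$ such that $\lambda$ is cyclic and $|\lambda|$ is prime.
\end{lemma}

\begin{proof}
By \cite{Ma,Ve82}, some IET $T$ with permutation $\pi$ and lengths in $\mathcal U$ is ergodic. Let $x$ be a recurrent non-periodic point which visits each $\Delta_i$ with frequency $\mu(\Delta_i)$. There are arbitrarily large $n$ such that $T^nx$ is closer to $x$ than all of $Tx,\ldots,T^{n-1}x$. Replacing $T^nx$ by $x$ then preserves the order of these points. So the cyclic permutation of $x,Tx,\ldots,T^{n-1}x$ is order isomorphic to $\pi[\lambda]$, where $\lambda_i$ counts the visits to $\Delta_i$. For large $n$ this $\lambda$ is cyclic and $\lambda/n\in\mathcal U$.

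Among all cyclic $\lambda$ with $\lambda/|\lambda|\in\mathcal U$ and all indices $e$, choose a pair which minimizes $g=\gcd(h,t(e))$, where $h=|\lambda|$. Apply Lemma~\ref{leminfl} to $\pi[\lambda]$ with $k=0$. By Dirichlet's theorem we can take $N$ so that $h'=Nh+t(e)=gp$ with $p>2h$ prime, and so large that the new vector $\lambda'$ satisfies $\lambda'/h'\in\mathcal U$. None of the numbers $t'(\cdot)$ is divisible by $p$. They generate $\Z_{h'}$, so if $g>1$ one of them is not divisible by $g$. Its greatest common divisor with $h'$ is then a proper divisor of $g$, contrary to minimality. Hence $g=1$ and $h'=p$.
\end{proof}

Let $\lambda$ be cyclic and $h=|\lambda|$. Then $T_{\lambda/h,\pi}$ permutes the cells $[(i-1)/h,i/h)$ cyclically. A \emph{coordinate} for $\lambda$ is a map $\xi:[0,1)\to\Z_h$ which is constant on the cells and satisfies $\xi\circ T_{\lambda/h,\pi}=\xi+1$.

\begin{lemma}\label{lemstep}
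Let $\lambda$ be cyclic with $h=|\lambda|$ prime, and let $\xi$ be a coordinate for $\lambda$. Let $s\in\Z_h$ be nonzero, let $\psi$ be a nonzero linear form on $\R^m$, and let $\vep>0$. Then there is a cyclic vector $\lambda'$, with a coordinate $\xi'$, such that $h'=|\lambda'|$ is a prime greater than $1/\vep$ and
\[h'\equiv s\pmod h,\quad\psi(\lambda')\neq0,\quad\max_i\Big|\frac{\lambda'_i}{h'}-\frac{\lambda_i}h\Big|<\vep,\quad\mu\{\xi\neq r\circ\xi'\}<\vep.\]
Here $r:\Z_{h'}\to\Z_h$ reduces the representative in $\{0,\ldots,h'-1\}$ modulo $h$.
\end{lemma}

\begin{proof}
Put $\tau=\pi[\lambda]$. The function $t$ is not constant. Otherwise $\tau^{t}$ would be the rotation $i\mapsto i-1$ of $\Z_h$; as $h$ is prime, $\tau$ would be a rotation, and then so would $\pi$.

The map $w\mapsto\lambda'$ is linear and onto, so $\psi(\lambda')=\widetilde\psi(w)$ for a nonzero form $\widetilde\psi$ on $\R^h$. If $\widetilde\psi(\one)=0$, choose $e$ with $\widetilde\psi(u_e)\neq0$. Otherwise choose any $e$. Take $e'$ with $t(e')\neq t(e)$. Since $h$ is prime, there are infinitely many $k\geq0$ with
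\[t(e)+k(t(e)-t(e'))\equiv s\pmod h.\]
If $\widetilde\psi(\one)=0$, fix such a $k$ with $\widetilde\psi(u_e)+k\widetilde\psi(u_e-u_{e'})\neq0$; otherwise fix any of them. For all large $N$, Lemma~\ref{leminfl} gives a cyclic vector $\lambda'$ with $\psi(\lambda')\neq0$ and $h'\equiv s\pmod h$. By Dirichlet's theorem, $h'$ is prime for infinitely many $N$.

As $N\to\infty$, the blocks $I_j$, rescaled by $1/h'$, converge to the cells of $\lambda$. In particular $\lambda'/h'\to\lambda/h$. Among the first $h$ points of the segment from Lemma~\ref{leminfl}, one lies in the block corresponding to the cell $\{\xi=0\}$. Normalize $\xi'$ to vanish at this point. Then, for all but at most $(2k+1)h$ points, $r\circ\xi'$ equals the value of $\xi$ on the cell corresponding to the block of the point. Hence $\mu\{\xi\neq r\circ\xi'\}\to0$.
\end{proof}

\begin{theorem}\label{thmexample}
Let $\pi$ be an irreducible permutation of $m$ elements which is not a rotation. There is a dense set of $\lambda\in\Lambda_m$ with rationally independent entries such that $T=T_{\lambda,\pi}$ is weakly mixing and $J^e(T)$ is closed. These IETs satisfy the IDOC, are minimal, and have the ELF property. In particular, they are not disjoint from all ELF automorphisms.
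\end{theorem}

\begin{proof}
Fix a nonempty open set $\mathcal U\subset\Lambda_m$, and enumerate the nonzero rational linear forms on $\R^m$ as $\psi_1,\psi_2,\ldots$ We construct cyclic vectors $\lambda^{(j)}$ with $h_j=|\lambda^{(j)}|$ prime, coordinates $\xi_j$, and nested closed balls $\mathcal U_j\subset\mathcal U$ centred at $\lambda^{(j)}/h_j$. The vector $\lambda^{(0)}$ is given by Lemma~\ref{lemseed}.

Suppose that $\lambda^{(j)}$ and $\xi_j$ have been chosen. The map $T_{\lambda,\pi}$ depends continuously on $\lambda$ in measure. So we can take $\mathcal U_j$ so small that
\[h_j\,\mu\{\xi_j\circ T_{\lambda,\pi}\neq\xi_j+1\}\leq2^{-j}\quad\text{for all }\lambda\in\mathcal U_j,\]
and, if $j\geq1$, so that $\mathcal U_j\subset\mathcal U_{j-1}$ and $\psi_j$ does not vanish on $\mathcal U_j$. By Lemma~\ref{lemstep} we can choose $\lambda^{(j+1)}$ and $\xi_{j+1}$ such that $h_{j+1}$ obeys the instruction of Proposition~\ref{propinstr}, the point $\lambda^{(j+1)}/h_{j+1}$ lies in the interior of $\mathcal U_j$, and
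\[h_{j+1}>2^jh_j,\qquad\psi_{j+1}(\lambda^{(j+1)})\neq0,\qquad\mu\{\xi_j\neq r_j\circ\xi_{j+1}\}\leq2^{-j}.\]

Take $\lambda\in\bigcap_j\mathcal U_j$. Its entries are rationally independent, so $T_{\lambda,\pi}$ satisfies the IDOC and is minimal. Let $(j_n)$ and $(X_n,p_n)$ be given by Proposition~\ref{propinstr}, and put $\zeta_n=\xi_{j_n}$. Then
\[e_n\leq2^{-j_n},\qquad d_n\leq\sum_{j_n\leq j<j_{n+1}}2^{-j},\qquad H_n/H_{n+1}\leq2^{-j_n}.\]
The fibres of $\zeta_n$ are intervals of length $1/H_n\to0$. Thus all assumptions of Proposition~\ref{propcrit} hold, and the theorem follows.
\end{proof}

\begin{remark}
The ergodic properties in Theorem~\ref{thmexample} refer to the Lebesgue measure; we do not claim unique ergodicity in genus at least two. By Theorem~\ref{thmspec}, these IETs have no polynomial rate of weak mixing. By Theorem~\ref{thmW}, those of type W do not satisfy (\ref{eqB}). So the spectral hypothesis of the first theorem and Boshernitzan's condition in the second cannot be replaced by weak mixing.
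\end{remark}

\end{document}
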